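\documentclass[leqno]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\tD}{\widetilde{\mathcal D}}
\newcommand{\bbF}{\mathbb F}\newcommand{\bbH}{\mathbb H}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\fg}{\mathfrak g}\newcommand{\ft}{\mathfrak t}
\newcommand{\rT}{\mathrm T}\newcommand{\rd}{\mathrm d}
\newcommand{\DL}{\mathsf R}\newcommand{\St}{\mathrm{St}}
\newcommand{\ch}{\operatorname{ch}}\newcommand{\soc}{\operatorname{soc}}
\newcommand{\rad}{\operatorname{rad}}\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Hom}{\operatorname{Hom}}\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\para}[1]{\setcounter{equation}{0}\medskip\noindent(#1)\ }
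\newcommand{\sect}[2]{\bigskip\begin{center}$#1^\circ$ {\bf #2}\end{center}}
\newenvironment{st}[1]{\par\medskip\noindent{\bf #1:}\ \itshape}{\par\medskip}

\begin{document}
\title{\bf Loewy series for finite reductive groups\\ in the defining characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a reductive group $G$ over $\bbF_p$ we construct exact functors from the
generic $G_1B$-modules to the $G(\bbF_p)$-modules which preserve socle series,
radical series and dimensions of extension groups. They carry Verma modules
to the reductions of the outer lattices in generic Deligne-Lusztig
representations, for every maximal torus, and parabolically induced Verma
modules to Harish-Chandra induced modules. For large $p$ all these are
therefore rigid, with layers given by periodic Kazhdan-Lusztig polynomials.
Genericity is essential: we show that the Loewy length of the group algebra of
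$SL_n(\bbF_{p^f})$, $n\geq3$, grows exponentially in $f$, whereas that of a
generic projective module is linear in $f$.
\end{abstract}

Let $G$ be a connected reductive group defined over $\bbF_p$, with simply
connected derived group and connected center, and put $\Gamma=G(\bbF_p)$. By
restriction of scalars this covers $GL_n(\bbF_q)$, $U_n(\bbF_q)$,
$GSp_{2n}(\bbF_q)$ and their analogues of other types, for every power $q$ of
$p$. Let $G_1$ be the Frobenius kernel of $G$, and $T\leq B$ a maximal torus
and a Borel subgroup over $\bbF_p$. Jantzen \cite{J81} discovered that a
generic Deligne-Lusztig character of $\Gamma$ decomposes modulo $p$ in the
same pattern as a $G_1T$-Verma module. For large $p$ much more than the
composition factors is known on the side of $G_1T$. Andersen and Kaneda
\cite{AnK} determined the Loewy series of the Verma modules, and Abe and
Kaneda \cite{AbK} those of the parabolically induced ones. In this paper we
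lift Jantzen's coincidence of characters to an exact functor, and thereby
obtain the corresponding theorems for $\Gamma$. We then show that Loewy
lengths behave quite differently outside the generic range.

To state the results, let $W$ be the Weyl group, $R^+$ the set of positive
roots, and $h$ the largest Coxeter number of a simple factor of $G$. Call a
weight $m$-deep if its distance from every wall of its alcove exceeds $m$.
After some preparation in \S1, we attach in \S2 to a deep weight $\lambda$ an
exact functor $\Phi_\lambda$ from a Serre subcategory of the $G_1B$-modules in
the block of $\lambda$ to the $\Gamma$-modules. A $G_1B$-module defines a
family of $\mathrm{Lie}(G)$-modules over the flag variety. We localize the
family as in \cite{BMR}, restrict to the diagonal, which is stable under
$\Gamma$ though not under $G$, and take cohomology. In \S3 we prove that
$\Phi_\lambda$ carries the socle series and the radical series over $G_1T$ to
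those over $\Gamma$, and that it preserves dimensions of extension groups in a
range of degrees.

Now let $\mu$ be a restricted $4h$-deep weight and $w\in W$. To these belongs
an irreducible Deligne-Lusztig representation $\DL_w(\mu)$, attached to a
maximal torus of type $w$. It has a lattice, unique up to scalars, whose
reduction has the simple module $L(\mu)$ as its socle. We show in \S4 that this
reduction is the image under $\Phi_{w^{-1}\bullet\mu}$ of the Verma module of
highest weight $\mu$. In \S5 we show that $\Phi_\mu$ turns the modules of
\cite{AbK} into the modules Harish-Chandra induced from simple ones. None of
this needs Lusztig's character formula. When the formula holds, as it does for
large $p$, it follows that the reduction of the lattice is rigid of Loewy length
$|R^+|+1$, that the module induced from a parabolic subgroup $P$ is rigid of
Loewy length $\dim G/P+1$, and that the layers of both are given by periodic
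Kazhdan-Lusztig polynomials. The conditions on $p$ and on the depth do not
depend on the degree of the restriction of scalars.

Lattices in Deligne-Lusztig representations play a central role in the mod $p$
Langlands program. Their structure was determined for $GL_2(\bbF_q)$ in
\cite{BP}, \cite{EGS}, and for $GL_3(\bbF_q)$ by Le, Le Hung, Levin and Morra
\cite{LLHLM}; we know of no earlier result for arbitrary groups and tori. Those
papers treat the lattice of every constituent, while we treat only the outer
constituents $L(\mu)$ above. Pillen \cite{P} studied the Loewy series of generic
principal series by restricting modules from $G$ to $\Gamma$, and the special
case of \S3 in which the module extends to $G$ is essentially due to him; see
also \cite{H}. Localization in characteristic $p$ has been applied to
the reduction of Deligne-Lusztig characters, on the level of Grothendieck
groups, in \cite{FL}; compare also \cite{BFKM}.

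For a split group over $\bbF_{p^f}$ with $N$ positive roots and large $p$, a
generic projective indecomposable module has Loewy length $2fN+1$. For $SL_2$
this is the Loewy length of the whole group algebra \cite{AJL}. In \S6, which is
independent of the other sections, we prove that for $SL_n$, $n\geq3$, and every
$p$, the Loewy length is at least
\[
1+2\{(n-1)+(n-1)^2+\dots+(n-1)^r\},\qquad r=f-\lceil\log_pn\rceil\geq0.
\]
The same bound holds for the $r$-th Frobenius kernel, and the growth is
exponential in all types other than possibly $A_1$, $B_2$ and $G_2$.

All modules are finite dimensional, over $\Bbbk=\overline{\bbF}_p$, unless
otherwise stated. We write $\soc^iM$ and $\rad^iM$ for the terms of the socle
and radical series, $\soc_iM=\soc^iM/\soc^{i-1}M$, and $\ell\ell(M)$ for the
Loewy length. A module is rigid if the two series coincide. For a
$G_1B$-module these notions refer to its restriction to $G_1T$, or equivalently
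to $G_1$; the terms of both series are then $G_1B$-submodules.

\sect{1}{Deep weights}

Let $F$ be the Frobenius endomorphism of $G$, so that $G_1=\ker F$ and
$G_1B=F^{-1}(B)$. Let $\Lambda$ be the character group of $T$ and $R$ the root
system, with $B$ corresponding to $-R^+$. Let $\rho$ be the half sum of the
positive roots, $W_p=W\ltimes p\bbZ R$, and
$x\bullet\lambda=x(\lambda+\rho)-\rho$. For $\xi\in\Lambda$ put
$F\xi=\xi\circ F$. Then $F=p\pi$, where $\pi$ has finite order and permutes the
simple roots. The pullback of a module $N$ along $F$ is written $N^{[F]}$. We
assume $p>2h$ in \S\S1--5, as is forced by the existence of $2h$-deep weights.

\para{1.1}
Put $\|\xi\|=\max_{\alpha\in R}|\langle\xi,\alpha^\vee\rangle|$. This seminorm
is invariant under $W$ and $\pi$. Let $\Lambda_0=\{\xi\mid\|\xi\|=0\}$, and let
$\Lambda_p$ be the set of restricted weights, those whose values on the simple
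coroots lie in $[0,p[$. For $w\in W$ and $\kappa,\kappa'\in\Lambda_p$,
\begin{equation}
\|(F-w)\xi\|\geq(p-1)\|\xi\|,\qquad \|\kappa-\kappa'\|\leq(p-1)(h-1).
\end{equation}
As the center of $G$ is connected, $\Lambda/\bbZ R$ is torsion free. Hence
$F-1$ is injective on $\Lambda/\bbZ R$, as it is on $\Lambda$, and
\begin{equation}
\text{if $x\in W\ltimes p\Lambda$ and $x\bullet\lambda\in\lambda+\bbZ R$, then
$x\in W_p$.}
\end{equation}

A weight $\lambda$ is $m$-deep if
$|\langle\lambda+\rho,\alpha^\vee\rangle-pn|>m$ for all $\alpha\in R$ and
$n\in\bbZ$. This condition is invariant under $W\ltimes p\Lambda$. If it holds
and $\|\xi\|\leq m$, then $\lambda+\xi$ is $(m-\|\xi\|)$-deep and lies in the
alcove of $\lambda$. In particular, $\lambda+\xi$ is restricted if $\lambda$ is.

\para{1.2}
We recall some facts from \cite[II.7, II.9, II.11]{J}. The simple
$\Gamma$-modules are the restrictions of the simple $G$-modules $L(\kappa)$,
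$\kappa\in\Lambda_p$, and two of them are isomorphic iff the highest weights
agree modulo $(F-1)\Lambda_0$. Any $\nu\in\Lambda$ can be written
$\nu=\nu^0+F\nu^1$ with $\nu^0\in\Lambda_p$, and $\nu^1$ is unique modulo
$\Lambda_0$. The simple $G_1B$-modules are the
$\hat L(\nu)=L(\nu^0)\otimes F\nu^1$, and they remain simple over $G_1T$.

Put $\hat\nabla(\nu)=\ind_B^{G_1B}\nu$, and let $\hat Q(\nu)$ be the projective
cover and injective hull of $\hat L(\nu)$ over $G_1T$. It has a
$\hat\nabla$-filtration with $\hat\nabla(\nu)$ at the bottom and all other
highest weights larger than $\nu$, and
$(\hat Q(\nu):\hat\nabla(\nu'))=[\hat\nabla(\nu'):\hat L(\nu)]$.

Choose $\eta\in\Lambda$ with value $1$ on each simple coroot and put
$\sigma=(F-1)\eta$. Then $\St=L(\sigma)$ restricts to the Steinberg module of
$\Gamma$. For $\kappa\in\Lambda_p$ the module $\hat Q(\kappa)$ extends to a
$G$-module $Q(\kappa)$, a direct summand of the tensor product of $\St$ with a
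simple module of restricted highest weight. Thus $Q(\kappa)$ is projective over
$\Gamma$. Its weights have seminorm at most $2(p-1)(h-1)$, and looking at its
$G$-composition factors we find that
\begin{equation}
[Q(\kappa):\hat L(\nu)]\neq0\quad\text{implies}\quad\|\nu^1\|\leq2h.
\end{equation}

Let $\lambda$ be $m$-deep and $\|\xi\|\leq m$. On the $G$- or $G_1T$-modules
belonging to $W\bullet\lambda+p\Lambda$, let $\rT_\lambda^{\lambda+\xi}$ be the
functor which tensors with the simple $G$-module of extremal weight $\xi$ and
projects to $W\bullet(\lambda+\xi)+p\Lambda$. By (1.1.2) it is the usual
translation functor on each block. It is an equivalence, and for $x\in W$ and
$\nu\in x\bullet\lambda+p\Lambda$ it takes $\hat L(\nu)$, $\hat\nabla(\nu)$,
$\hat Q(\nu)$ to $\hat L(\nu+x\xi)$, $\hat\nabla(\nu+x\xi)$,
$\hat Q(\nu+x\xi)$. Finally, if $\kappa\in\Lambda_p$ is $m$-deep and all weights
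of a $G$-module $V$ have seminorm at most $m$, the translation principle and
Brauer's formula give
\begin{equation}
\ch(L(\kappa)\otimes V)=\sum_\xi\dim V_\xi\,\ch L(\kappa+\xi).
\end{equation}

\para{1.3}
The following goes back to Chastkofsky \cite{C} and Jantzen \cite{J81}. We
include a proof, using the filtration of \cite{BNP}.

\begin{st}{Proposition}
Let $\kappa\in\Lambda_p$ be $2h$-deep, and let $Q$ be a $G$-module isomorphic to
$\hat Q(\kappa)$ over $G_1T$. Then the $\Gamma$-head of $Q$ is $L(\kappa)$. Hence,
if $Q$ is projective over $\Gamma$, it is the projective cover and the injective
hull of $L(\kappa)$.
\end{st}

\pf
The Lang map identifies $\ind_\Gamma^G\Bbbk$ with $\Bbbk[G]$, on which $G$ acts
through $(1,F):G\to G\times G$. By \cite[II.4.20]{J} it has a filtration with
sections $\nabla(\xi)\otimes(\Delta(\xi)^*)^{[F]}$, one for each dominant $\xi$,
where $\nabla(\xi)$ and $\Delta(\xi)$ are the induced and the Weyl module. For
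$\nu\in\Lambda_p$ we obtain
\begin{align*}
\dim\Hom_\Gamma(Q,L(\nu))
&\leq\sum_\xi\dim\Hom_G(Q\otimes\Delta(\xi)^{[F]},L(\nu)\otimes\nabla(\xi))\\
&\leq\sum_\xi\,[L(\nu)\otimes\nabla(\xi):\hat L(\kappa+F\xi)].
\end{align*}
Suppose the term of $\xi$ is nonzero. Then $\kappa+F\xi\leq\nu+\xi$. Pairing with
the highest coroot of a suitable simple factor gives
$p\|\xi\|\leq(p-1)(h-1)+\|\xi\|$, so $\|\xi\|<h$. By the linkage principle
$\nu+\xi'\in W\bullet\kappa+p\Lambda$ for some weight $\xi'$ of $\nabla(\xi)$, so
$\nu$ is $h$-deep. Now (1.2.2) shows that all composition factors of
$L(\nu)\otimes\nabla(\xi)$ have restricted highest weights. Therefore
$\xi\in\Lambda_0$ and $\nu=\kappa+(F-1)\xi$. This determines $\xi$, and the term
equals $1$. As $L(\kappa)$ is a quotient of $Q$, the assertion follows.

\para{1.4}
Fix an $m$-deep weight $\lambda$. For $d\leq m$ let $\cC_\lambda(d)$ be the
category of $G_1B$-modules all of whose composition factors $\hat L(\nu)$ satisfy
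$\nu\in W_p\bullet\lambda$ and $\|\nu^1\|\leq d$. Such a weight is uniquely of the
form $\nu=x\bullet\lambda+p\zeta$ with $x\in W$ and $\zeta\in\bbZ R$, and we put
\begin{equation}
\nu^\dagger=\nu^0+x\nu^1=x\bullet(\lambda+\nu^1)+p\zeta-F\nu^1.
\end{equation}
It is restricted and $(m-d)$-deep. Another choice of $\nu^1$ changes it by an
element of $(F-1)\Lambda_0$, so the $\Gamma$-module $L(\nu^\dagger)$ is well
defined. Note that it depends on $\lambda$, and not only on the block.

\begin{st}{Lemma}
Nonisomorphic simple objects $\hat L(\nu)$ of $\cC_\lambda(m)$ give nonisomorphic
$\Gamma$-modules $L(\nu^\dagger)$.
\end{st}

\pf
Suppose $L(\nu^\dagger)\simeq L(\mu^\dagger)$. Changing $\mu^1$ we may assume
$\nu^\dagger=\mu^\dagger$. Reading (1) modulo $\bbZ R$ gives
$(F-1)(\nu^1-\mu^1)\in\bbZ R$, so $\nu^1-\mu^1\in\bbZ R$. By (1) again,
$\lambda+\nu^1$ and $\lambda+\mu^1$ are conjugate under $W_p$. As they lie in the
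same alcove, they are equal and the conjugating element is trivial. Thus
$\nu^1=\mu^1$, the elements $x$ for $\nu$ and $\mu$ agree, and $\nu^0=\mu^0$.

\sect{2}{The comparison functor}

\para{2.1}
Let $\cB=G/B$, and let $\cL(N)$ denote the sheaf on $\cB$ associated to a
$B$-module $N$. A $G_1B$-module $M$ has an associated $G$-equivariant locally
free sheaf on $G/G_1B$. We transport it along the isomorphism
$G/G_1B\to\cB$, $gG_1B\mapsto F(g)B$, and call the result $\cM$. It is
equivariant for the action of $G$ on $\cB$ through $F$. This has two
consequences. First, $\cM$ is $\Gamma$-equivariant for the \emph{ordinary} action
on $\cB$. Second, $\fg=\mathrm{Lie}(G)$ acts $\cO_\cB$-linearly on $\cM$,
compatibly with $\Gamma$. The functor $M\mapsto\cM$ is exact. If $X$ is a
$G$-module and $N$ a $B$-module, then
\begin{equation}
M=X\otimes N^{[F]}\quad\text{gives}\quad\cM=X\otimes\cL(N),
\end{equation}
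where $\Gamma$ acts diagonally and $\fg$ acts on the first factor.

\para{2.2}
Let $U=U(\fg)$, $Z=U^G$, and let $S$ be the symmetric algebra of the abstract
Cartan algebra $\ft$. The Harish-Chandra homomorphism identifies $Z$ with
$S^{W\bullet}$, over which $S$ is free. Let $\tD$ be the sheaf of crystalline
differential operators on $\cB$ with universal twist \cite[\S3]{BMR}. It is a
$G$-equivariant sheaf of algebras containing $\cO_\cB$. It receives a
homomorphism from $U$ and a central one from $S$, which agree on $Z$, and $G$
acts trivially on $S$. The line bundle $\cL(\xi)$ is a $\tD$-module on which $\ft$
acts by $\xi$. More generally, tensoring a $\tD$-module with $\cL(\xi)$ gives a
$\tD$-module, with the action of $\ft$ shifted by $\xi$. By
\cite[Prop.~3.4.1]{BMR},
\begin{equation}
H^0(\cB,\tD)=S\otimes_ZU,\qquad H^i(\cB,\tD)=0\quad(i>0).
\end{equation}
The reference treats semisimple groups. As $p>h$, our $\fg$ is the direct sum of
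its center and the Lie algebra of the derived group, and the statements extend
at once.

Fix an $m$-deep weight $\lambda$, and let $S_\lambda$ be the localization of $S$ at
the maximal ideal defined by $\lambda$. By (1.1.2) the stabilizer in $W$ of this
ideal is trivial, so $S$ is \'etale over $Z$ at $\lambda$.

Right multiplication by $\fg$ on $\tD$ commutes with left multiplication by
$\cO_\cB$ and by $S$. For a $G_1B$-module $M$ we can therefore form the
Chevalley-Eilenberg complex of the right $\fg$-module $\tD$ and the left
$\fg$-module $\cM$ over $\cO_\cB$:
\[
C_j(M)=\tD\otimes_{\cO_\cB}\bigl(\textstyle\bigwedge^j\fg\otimes\cM\bigr).
\]
It is a bounded complex of quasi-coherent sheaves with commuting actions of
$\Gamma$ and $S$, and it depends exactly on $M$. Put
\[
\Phi^i_\lambda(M)=S_\lambda\otimes_S\bbH^i(\cB,C_\bullet(M)),\qquad
\Phi_\lambda=\Phi_\lambda^0.
\]
These are $\Gamma$-modules, a priori of any dimension, and a short exact
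sequence of $G_1B$-modules gives a long exact sequence of them.

\para{2.3}
{\bf Proposition:}
{\it Let $X$ be a $G$-module belonging to $W\bullet\lambda+p\Lambda$, and $N$ a
$B$-module whose weights have seminorm at most $m$.

(i) $\Phi^i_\lambda(X\otimes N^{[F]})=0$ for $i\neq0$.

(ii) $\Phi_\lambda(X\otimes N^{[F]})$ is the restriction to $\Gamma$ of a $G$-module
having a filtration with sections $\rT_\lambda^{\lambda+\xi}X$, where $\xi$ runs
through the weights of $N$ with their multiplicities.

(iii) $\Phi_\lambda(X)\simeq X$ over $\Gamma$, naturally in $X$.}

\medskip\pf
Let $\cF$ be the complex
$(S_\lambda\otimes_S\tD)\otimes\bigwedge^\bullet\fg\otimes X$. It is a complex of
$G$-equivariant left $\tD$-modules, representing
$(S_\lambda\otimes_S\tD)\otimes_U^{\mathbb L}X$. By (2.1.1),
\[
\Phi^i_\lambda(X\otimes N^{[F]})=\bbH^i(\cB,\cL(N)\otimes_{\cO_\cB}\cF).
\]
The right hand side is a $G$-module, functorially in $N$ and $X$.

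A power of the maximal ideal of $Z$ defined by $\lambda$ annihilates $X$, and
$S_\lambda$ is flat and unramified over $Z$. So (2.2.1) shows that
$\bbH^\bullet(\cB,\cF)=S_\lambda\otimes_ZX=X$, concentrated in degree $0$. This
proves (iii). For the same reason $\ft$ acts on the cohomology sheaves of $\cF$
with generalized character $\lambda$.

For (i) and (ii) it is enough to treat a character $N=\xi$. We argue as in
\cite[Lemma~6.1.2]{BMR}. Let $V$ be the simple $G$-module of extremal weight
$\xi$. The sheaf $V\otimes\cO_\cB$ has a $G$-equivariant filtration with sections
$\cL(\xi')$, for the weights $\xi'$ of $V$. Hence $V\otimes\cF$ has a filtration
with sections $\cL(\xi')\otimes\cF$, stable under $G$ and under the diagonal
action of $\fg$. On the hypercohomology of such a section, $Z$ acts with the
generalized character of $\lambda+\xi'$. The weights $\lambda+\xi'$ lie in one
alcove and are congruent modulo $\bbZ R$, so by (1.1.2) distinct $\xi'$ give
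distinct characters of $Z$. As $\xi$ occurs once in $V$, it follows that
$\bbH^\bullet(\cB,\cL(\xi)\otimes\cF)$ is the summand of
$\bbH^\bullet(\cB,V\otimes\cF)=V\otimes X$ belonging to $\lambda+\xi$. This is
$\rT_\lambda^{\lambda+\xi}X$ in degree $0$.

\para{2.4}
{\bf Theorem:}
{\it Let $\lambda$ be $m$-deep. Then $\Phi_\lambda$ is an exact functor from
$\cC_\lambda(m)$ to the finite dimensional $\Gamma$-modules, and
$\Phi_\lambda\hat L(\nu)\simeq L(\nu^\dagger)$. If $M\in\cC_\lambda(m)$ is semisimple
over $G_1$, then $\Phi_\lambda M$ is semisimple.}

\medskip\pf
Apply (2.3) with $X=L(\nu^0)$ and $N=\nu^1$. By (1.2) we get
$\Phi_\lambda\hat L(\nu)=L(\nu^\dagger)$ and $\Phi_\lambda^i\hat L(\nu)=0$ for
$i\neq0$. By induction on the length, $\Phi^i_\lambda$ vanishes on
$\cC_\lambda(m)$ for $i\neq0$, and $\Phi_\lambda$ is exact.

A module which is semisimple over $G_1$ is a direct sum of modules
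$L(\kappa)\otimes N^{[F]}$, with $\kappa\in\Lambda_p$ and $N$ a $B$-module. By
(2.3.ii), the image of such a summand extends to a $G$-module whose composition
factors have their highest weights in the alcove of $\kappa$. Distinct weights in
one alcove are not linked, and simple $G$-modules have no self-extensions. So
this $G$-module is semisimple, with restricted highest weights.

\sect{3}{Loewy series and extensions}

In this section we write $\Phi$ for $\Phi_\lambda$.

\para{3.1}
{\bf Lemma:}
{\it Let $\lambda$ be $(d+2h)$-deep and $M\in\cC_\lambda(d)$. There are an
epimorphism $M'\to M$ and a monomorphism $M\to M''$ in $\cC_\lambda(d+2h)$ such
that $M'$ and $M''$ are projective over $G_1T$, $\Phi M'$ and $\Phi M''$ are
projective over $\Gamma$, and
\[
\rad\Phi M'=\Phi(\rad M'),\qquad\soc\Phi M''=\Phi(\soc M'').
\]}

\pf
Let $\kappa$ run through representatives of $\Lambda_p$ modulo $p\Lambda_0$, and put
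\[
M'=\bigoplus_\kappa Q(\kappa)\otimes\Hom_{G_1}(Q(\kappa),M),\qquad
M''=\bigoplus_\kappa Q(\kappa)\otimes\Hom_{G_1}(M,Q(\kappa))^*.
\]
Evaluation $M'\to M$ is surjective, coevaluation $M\to M''$ is injective, and both
are $G_1B$-linear. Each of the second tensor factors has the form $N^{[F]}$,
where $\xi$ is a weight of $N$ with multiplicity $[M:\hat L(\kappa+F\xi)]$. So $M'$
and $M''$ are filtered by modules $Q(\kappa)\otimes F\xi$, one for each composition
factor $\hat L(\nu)=\hat L(\kappa+F\xi)$ of $M$. They are thus projective over
$G_1T$, with head and socle of the same length $l$ as $M$. By (1.2.1) they lie in
$\cC_\lambda(d+2h)$.

By (2.3), $\Phi(Q(\kappa)\otimes F\xi)$ is the restriction of
$\rT_\lambda^{\lambda+\xi}Q(\kappa)$. This $G$-module is isomorphic to
$\hat Q(\nu^\dagger)$ over $G_1T$. It is projective over $\Gamma$, being a summand
of a tensor product with $Q(\kappa)$. As $\nu^\dagger$ is $2h$-deep, (1.3) shows
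that it is indecomposable over $\Gamma$. Hence $\Phi M'$ and $\Phi M''$ are direct
sums of $l$ indecomposable projective modules. By (2.4), $\Phi(M'/\rad M')$ is a
semisimple quotient of $\Phi M'$ of length $l$, so it is the head. Likewise
$\Phi(\soc M'')$ is the socle of $\Phi M''$.

\para{3.2}
{\bf Theorem:}
{\it Let $\lambda$ be $(d+2h)$-deep and $M\in\cC_\lambda(d)$. Then for all $i$
\[
\rad^i\Phi M=\Phi(\rad^iM),\qquad\soc^i\Phi M=\Phi(\soc^iM).
\]
In particular $\ell\ell(\Phi M)=\ell\ell(M)$, the module $\Phi M$ is rigid iff $M$ is,
and
\[
[\soc_i\Phi M:L(\nu^\dagger)]=[\soc_iM:\hat L(\nu)]
\]
for every simple $\hat L(\nu)\in\cC_\lambda(d)$. No other simple module occurs in
$\Phi M$.}

\medskip\pf
An epimorphism maps the radical onto the radical. So $\rad\Phi M$ is the image of
$\rad\Phi M'=\Phi(\rad M')$, and by exactness this image is $\Phi(\rad M)$. An exact
functor preserves intersections, so
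\[
\soc\Phi M=\Phi M\cap\soc\Phi M''=\Phi(M\cap\soc M'')=\Phi(\soc M).
\]
Since $\cC_\lambda(d)$ is closed under subquotients, we may iterate. The remaining
assertions follow from (2.4) and (1.4).

\para{3.3}
{\bf Corollary:}
{\it Let $i\geq0$, let $\lambda$ be $(d+2h(i+1))$-deep, and let
$M\in\cC_\lambda(d)$. For each simple $\hat L(\nu)\in\cC_\lambda(d+2hi)$
\[
\dim\Ext^i_\Gamma(\Phi M,L(\nu^\dagger))=\dim\Ext^i_{G_1T}(M,\hat L(\nu)),
\]
and $\Ext^i_\Gamma(\Phi M,L)=0$ for all other simple $\Gamma$-modules $L$.}

\medskip\pf
For a module $M$ over $G_1T$ or $\Gamma$ put
$e_i(M)=\sum_L\dim\Ext^i(M,L)\,[L]$ in the Grothendieck group, the sum being over
the simple modules. If $0\to K\to M'\to M\to0$ is exact with $M'$ projective, then
\[
e_1(M)=e_0(K)-e_0(M')+e_0(M),\qquad e_{j+1}(M)=e_j(K)\quad(j\geq1).
\]
Take $M'$ from (3.1). These formulas then hold both for the sequence and for its
image under $\Phi$. By (3.2), $\Phi$ commutes with $e_0$. Induction on $i$ shows
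that $e_i(M)$ involves only simple objects of $\cC_\lambda(d+2hi)$ and that
$e_i(\Phi M)=\Phi e_i(M)$. Now use (1.4).

\para{3.4}
By the Lusztig conjecture we mean the character formula for the simple
$G_1T$-modules. It holds for all $p$ beyond a bound depending only on the types
of the simple factors of $G$; see \cite{AJS}, \cite{F}. It implies that
$\hat Q(\nu)$ is rigid of Loewy length $2|R^+|+1$ for $\nu$ in an alcove
\cite{AnK}, and that the block of $\nu$ is Koszul \cite[18.17]{AJS}. Both
properties pass to $\Gamma$, the second in a range of degrees.

\begin{st}{Corollary}
Assume the Lusztig conjecture. Let $i\geq0$ and let $\mu\in\Lambda_p$ be
$2h(i+2)$-deep. Let $\Omega_j$ be the $j$-th syzygy of the $\Gamma$-module
$L(\mu)=\Omega_0$, and $P_j$ the projective cover of $\Omega_j$.

(i) $P_0$ is rigid of Loewy length $2|R^+|+1$.

(ii) The minimal resolution is linear up to step $i$. That is,
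$\rad^t\Omega_{j+1}=\Omega_{j+1}\cap\rad^{t+1}P_j$ for all $t\geq0$ and $j\leq i$.
\end{st}

\pf
Take $\lambda=\mu$. As $P_0=Q(\mu)=\Phi Q(\mu)$, (i) follows from (3.2).

Let $M\in\cC_\mu(2hj)$ be a $G$-module, $j\leq i$, and write
$\Hom_{G_1}(Q(\kappa),M)=N^{[F]}$. The depth of $\mu$ forces $p>2hj+h$, so the
highest weights of the $G$-module $N$ lie in the bottom alcove, and $N$ is
semisimple. In the definition of $M'$ in (3.1), replace $N^{[F]}$ by a $G$-stable
complement of $\Hom_{G_1}(Q(\kappa),\rad M)$. We obtain a $G$-linear map onto $M$
which is a projective cover over $G_1T$, and its source lies in
$\cC_\mu(2h(j+1))$ and is projective over $\Gamma$. Thus the first steps of the
minimal $G_1T$-resolution of $L(\mu)$ consist of $G$-modules. By (2.3.iii) and
(3.2), these modules have the same radical series over $G_1T$ and over $\Gamma$.
So they form the minimal resolution over $\Gamma$, and (ii) follows from the
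same equality over $G_1T$, which holds by Koszulity.

\sect{4}{Deligne-Lusztig lattices}

Let $\cO$ be a complete discrete valuation ring of characteristic $0$ with residue
field $\Bbbk$, whose field of fractions is a splitting field for $\Gamma$. Characters
of finite subgroups of tori are lifted to $\cO$ as usual. Throughout this section
$w\in W$, and $\mu\in\Lambda_p$ is $4h$-deep.

\para{4.1}
Put $T_w=\{t\in T\mid F(t)=w^{-1}tw\}$. Conjugation by an element $g$ such that
$g^{-1}F(g)$ represents $w$ identifies $T_w$ with the group of rational points of
a maximal torus of $G$. Every maximal torus over $\bbF_p$ arises in this way. The
character group of $T_w$ is $\Lambda/(F-w)\Lambda$. Let $\DL_w(\mu)$ be the
Deligne-Lusztig character of this torus for the class of
\[
\mu-w\bullet0\equiv\mu-\sigma\pmod{(F-w)\Lambda},
\]
with its sign chosen to make the degree positive. By \cite[7.3]{DL},
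\begin{equation}
\St\cdot\DL_w(\mu)=\ind_{T_w}^\Gamma(\mu-\sigma).
\end{equation}

\begin{st}{Lemma}
$\DL_w(\mu)$ is an irreducible character.
\end{st}

\pf
By the orthogonality formula \cite[6.8]{DL}, it suffices to show that $y=1$
whenever $y\in W$ and $y(\mu-\sigma)-(\mu-\sigma)=(F-w)\xi$ for some
$\xi\in\Lambda$. By (1.1) we have $\xi\in\bbZ R$ and $\|\xi\|\leq2(h-1)$. As
$\mu-\sigma=\mu+\eta-F\eta$, the equation gives
$y\bullet\mu\in\mu-w\xi+p\Lambda$. By (1.1.2), an element of $W_p$ with linear
part $y$ takes $\mu$ to $\mu-w\xi$. These two weights lie in the same alcove, so
$y=1$.

\para{4.2}
Take $\lambda=w^{-1}\bullet\mu$. For $\nu\in y\bullet\mu+p\bbZ R$ with $y\in W$,
formula (1.4.1) becomes
\begin{equation}
\nu^\dagger=\nu^0+yw\nu^1.
\end{equation}
The largest $G_1T$-submodule of $Q(\mu)$ with all weights $\leq\mu$ is the bottom
term of the $\hat\nabla$-filtration. It is $B$-stable, since $B$ normalizes $G_1$
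and lowers weights. By Frobenius reciprocity it is $\hat\nabla(\mu)$ as a
$G_1B$-module. Hence $\hat\nabla(\mu)\leq Q(\mu)$ are objects of
$\cC_\lambda(2h)$, to which (3.2) applies. Put
\[
\nabla_w(\mu)=\Phi_{w^{-1}\bullet\mu}\hat\nabla(\mu)\leq Q(\mu).
\]
The next statement is Jantzen's generic decomposition pattern \cite{J81} in our
notation.

\begin{st}{Proposition}
The Brauer character of $\nabla_w(\mu)$ is the reduction $\overline{\DL}$ of
$\DL=\DL_w(\mu)$.
\end{st}

\pf
Let $\kappa\in\Lambda_p$. Since $\ch\hat\nabla(\nu)=e(\nu-\sigma)\ch\St$, we have
\[
\ch Q(\kappa)=\ch\St\cdot\sum_\nu[\hat\nabla(\nu):\hat L(\kappa)]\,e(\nu-\sigma).
\]
The sum is $W$-invariant, so it is the character of a virtual $G$-module. By
(4.1.1) and Frobenius reciprocity, the inner product of $\DL$ with the projective
character $Q(\kappa)$ collects the terms with $\nu=\mu-(F-w)\xi$:
\begin{equation}
\langle Q(\kappa),\DL\rangle
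=\sum_{\xi\in\Lambda}[\hat\nabla(\mu+w\xi):\hat L(\kappa+F\xi)].
\end{equation}
If the term of $\xi$ is nonzero, then $(F-w)\xi=\mu-\kappa-\sigma+\gamma$ for a
weight $\gamma$ of $\St$, so $\|\xi\|\leq3(h-1)$ by (1.1.1). For such $\xi$ the
equivalence $\rT_\mu^{\mu+w\xi}$ takes $\hat\nabla(\mu)$ to $\hat\nabla(\mu+w\xi)$,
and $\hat L(\nu)$ to $\hat L(\nu+yw\xi)$ for $\nu\in y\bullet\mu+p\bbZ R$. The
condition $\nu+yw\xi=\kappa+F\xi$ says that one may take $\nu^1=\xi$ and that then
$\nu^\dagger=\kappa$. On the other hand, if $L(\nu^\dagger)\simeq L(\kappa)$ over
$\Gamma$, there is exactly one choice of $\nu^1$ for which $\nu^\dagger=\kappa$.
Therefore (2) reads
\[
\langle Q(\kappa),\DL\rangle=[\nabla_w(\mu):L(\kappa)].
\]
If the right hand side is nonzero, then $\kappa$ is $2h$-deep, and by (1.3) the left
hand side is $[\overline{\DL}:L(\kappa)]$. If it is zero, then
$[\overline{\DL}:L(\kappa)]=0$ as well, because $\DL$ is a genuine character and
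the projective cover of $L(\kappa)$ is a summand of $Q(\kappa)$.

\para{4.3}
By (4.2) and (1.4), $L(\mu)$ occurs exactly once in $\overline{\DL}$. We call it an
outer constituent. Multiplicity one implies that the representation
$\DL_w(\mu)$ has a $\Gamma$-stable $\cO$-lattice, unique up to scalars, whose
reduction has socle $L(\mu)$. It is the dual of the image of the projective cover
of $L(\mu)^*$ in the dual representation; cf.\ \cite[Lemma~4.1.1]{EGS}.

\begin{st}{Theorem}
Let $w\in W$ and let $\mu\in\Lambda_p$ be $4h$-deep. The reduction of the lattice
in $\DL_w(\mu)$ with socle $L(\mu)$ is isomorphic to $\nabla_w(\mu)$. It is the
largest submodule of the injective hull of $L(\mu)$ all of whose composition
factors occur in $\overline{\DL}$. It has a simple head, and its socle series and
radical series are the images of those of $\hat\nabla(\mu)$.
\end{st}

\pf
By (1.3) the injective hull is $Q(\mu)$. Every simple submodule of
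$Q(\mu)/\hat\nabla(\mu)$ over $G_1T$ has a highest weight $\nu>\mu$, so it is not a
composition factor of $\hat\nabla(\mu)$. By (3.2) and (1.4), no simple submodule
of $Q(\mu)/\nabla_w(\mu)$ over $\Gamma$ is a composition factor of $\nabla_w(\mu)$.
By (4.2), a submodule of $Q(\mu)$ whose composition factors occur in
$\overline{\DL}$ therefore has image zero in that quotient. This proves the second
assertion. The reduction of the lattice embeds in $Q(\mu)$, hence in
$\nabla_w(\mu)$, and the two have the same dimension. The last assertion follows
from (3.2), since $\hat\nabla(\mu)$ has a simple head.

\para{4.4}
Let $\rd(\nu,\mu)$ be the distance between the alcoves of $\nu$ and $\mu$, and
$Q^{\nu,\mu}$ the periodic inverse Kazhdan-Lusztig polynomial of \cite{L},
normalized as in \cite[5.1]{AbK}. Under the Lusztig conjecture $\hat\nabla(\mu)$ is
rigid of Loewy length $|R^+|+1$, and $Q^{\nu,\mu}$ gives the multiplicities of
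$\hat L(\nu)$ in its layers \cite{AnK}. Thus (4.3) yields

\begin{st}{Corollary}
Assume the Lusztig conjecture. The reduction $\nabla_w(\mu)$ of the lattice is rigid
of Loewy length $|R^+|+1$. Its composition factors are of the form
$L(\nu^\dagger)$ with $\nu\in W_p\bullet\mu$, $\|\nu^1\|\leq2h$ and $\nu^\dagger$ as
in (4.2.1), and for all such $\nu$
\[
\sum_jt^{\rd(\nu,\mu)-j}\,[\soc_{j+1}\nabla_w(\mu):L(\nu^\dagger)]=Q^{\nu,\mu}(t^2).
\]
\end{st}

For $\Gamma=GL_n(\bbF_{p^f})$ the Loewy length is thus $f\binom n2+1$, for the
principal series and the cuspidal representations alike.

\para{4.5}
{\bf Remark:}
The argument of (5.1) below, with $F-w$ in place of $F-1$, shows that $4h$-deep
restricted weights give the same character of $T_w$ only if they agree modulo
$(F-1)\Lambda_0$. So, for a fixed root datum and $\pi$, the theorem covers all but
a proportion $O(1/p)$ of the characters of each maximal torus.

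To see how the torus enters, let $G=GL_2$, $\mu=(a,0)$, and let $s$ be the
reflection. The head of $\hat\nabla(\mu)$ has highest weight
$\nu=s\bullet\mu=(p-1,a+1)+p(-1,0)$. For $w=1$ formula (4.2.1) gives
$\nu^\dagger=(p-1,a)$, and for $w=s$ it gives $\nu^\dagger=(p-2,a+1)$. These are
the familiar companions of $\mathrm{Sym}^a$ in a principal series and in a
cuspidal representation.

\sect{5}{Harish-Chandra induction}

Let $I$ be a $\pi$-stable set of simple roots, and $P\geq B$ the corresponding
parabolic subgroup, with Levi subgroup $L_I$. Write $L^P(\kappa)$ for the simple
$P$-module and $\hat L^P(\nu)$ for the simple $P_1T$-module of the indicated
highest weight. Put $\hat\nabla^P=\ind_{B}^{P_1B}$, and let $\hat\nabla_P$ denote
induction from $P_1B$ to $G_1B$, or from $P_1T$ to $G_1T$. For
$\kappa\in\Lambda_p$ put
\[
H_P(\kappa)=\ind_{P(\bbF_p)}^\Gamma L^P(\kappa).
\]
Every simple $P(\bbF_p)$-module is of the form $L^P(\kappa)$.

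\para{5.1}
{\bf Lemma:}
{\it If $\kappa\in\Lambda_p$ is $h$-deep, then $\soc H_P(\kappa)=L(\kappa)$.}

\medskip\pf
As $H_P(\kappa)\leq H_B(\kappa)$, we may assume $P=B$. For $\kappa'\in\Lambda_p$,
the coinvariants in $L(\kappa')$ of the Sylow $p$-subgroup of $B(\bbF_p)$ form a
line on which $T(\bbF_p)$ acts by $\kappa'$ \cite{Cu}. So $L(\kappa')$ occurs in the
socle at most once, and it occurs iff $\kappa'-\kappa=(F-1)\xi$ for some $\xi$. In
that case $\|\xi\|<h$ by (1.1.1). Then both $\kappa-\xi$ and
$\kappa'=\kappa-\xi+F\xi$ are restricted, and so $\xi\in\Lambda_0$.

\para{5.2}
{\bf Theorem:}
{\it If $\mu\in\Lambda_p$ is $4h$-deep, then
$H_P(\mu)\simeq\Phi_\mu\hat\nabla_P(\hat L^P(\mu))$. The socle series and the
radical series of $H_P(\mu)$ are the images of those of
$\hat\nabla_P(\hat L^P(\mu))$.}

\medskip\pf
The module $H_B(\mu)$ is the reduction of a lattice in $\DL_1(\mu)$, and its socle
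is $L(\mu)$. By (4.3) we may identify it with $\Phi_\mu\hat\nabla(\mu)$. It then
contains both
\[
A=H_P(\mu)\qquad\text{and}\qquad A'=\Phi_\mu\hat\nabla_P(\hat L^P(\mu)).
\]
Put $m_\nu=[\hat\nabla^P(\mu):\hat L^P(\nu)]$, and let $\cS$ be the set of the
$L(\nu^\dagger)$ with $\nu\neq\mu$ and $m_\nu\neq0$. Comparing the weight spaces in
$\mu+\bbZ I$ gives $m_\nu=[\hat\nabla(\mu):\hat L(\nu)]$ for $\nu\in\mu+\bbZ I$. By
(3.2), therefore,
\begin{equation}
[H_B(\mu):L(\nu^\dagger)]=m_\nu\qquad\text{for }L(\nu^\dagger)\in\cS.
\end{equation}
We claim that $A$ and $A'$ have no composition factor in $\cS$, while all simple
submodules of $H_B(\mu)/A$ and of $H_B(\mu)/A'$ belong to $\cS$.

The quotient $\hat\nabla(\mu)/\hat\nabla_P(\hat L^P(\mu))$ has a filtration in which
$\hat\nabla_P(\hat L^P(\nu))$ occurs $m_\nu$ times for each $\nu\neq\mu$, and this
section has socle $\hat L(\nu)$ \cite[1.4]{AbK}. By (3.2) the socle of
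$H_B(\mu)/A'$ lies in $\cS$. The socles of the sections already account for the
multiplicities (1), so $A'$ has no factor in $\cS$.

The group $L_I$ satisfies our hypotheses on $G$. A decomposition
$\nu=\nu^0+F\nu^1$ for $G$ is also one for $L_I$, and leads to the same
$\nu^\dagger$. So (4.2) for $L_I$ shows that $\ind_{B(\bbF_p)}^{P(\bbF_p)}\mu$ has
the composition factors $L^P(\nu^\dagger)$, with multiplicities $m_\nu$. Hence
$H_B(\mu)/A$ has a filtration in which $H_P(\nu^\dagger)$ occurs $m_\nu$ times for
each $\nu\neq\mu$. By (5.1) this section has socle $L(\nu^\dagger)$, and the claim
for $A$ follows as before.

By the claim, the image of $A$ in $H_B(\mu)/A'$ has zero socle, so $A\leq A'$. By
symmetry $A=A'$. The second assertion follows from (3.2).

\para{5.3}
Let $W_{I,p}$ be the affine Weyl group of $L_I$, let $\rd_I$ be its distance
function, and let $\hat P^I_{\kappa,\mu}$ be its periodic Kazhdan-Lusztig
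polynomials, as in \cite[5.1]{AbK}. Abe and Kaneda proved the analogue of the
next statement for $\hat\nabla_P(\hat L^P(\mu))$ and the $\hat L(\nu)$
\cite[4.4, 4.6, 5.2]{AbK}. Combining their theorem with (5.2) we obtain

\begin{st}{Corollary}
Assume the Lusztig conjecture, and let $\mu\in\Lambda_p$ be $4h$-deep. Then
$H_P(\mu)$ is rigid of Loewy length $\dim G/P+1$. For $\nu\in W_p\bullet\mu$ with
$\|\nu^1\|\leq2h$, and $\nu^\dagger$ formed with $\lambda=\mu$,
\[
\sum_jt^{\rd(\nu,\mu)-j}\,[\soc_{j+1}H_P(\mu):L(\nu^\dagger)]
=\sum_{\kappa\in W_{I,p}\bullet\mu}(-1)^{\rd_I(\kappa,\mu)}
Q^{\nu,\kappa}(t^2)\,\hat P^I_{\kappa,\mu}(t^2),
\]
and there are no other composition factors.
\end{st}

\sect{6}{Exponential growth}

We now let $p$ be any prime, and change notation. Let $G=SL_n$ be split, $n\geq3$,
and let $V$ be the natural module, with basis $v_i$ of weights $\varepsilon_i$. Let
$G_r$ be the $r$-th Frobenius kernel and $\St_r=L((p^r-1)\rho)$, and write $^{[1]}$
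for the Frobenius twist. Put
\[
X_r=V\otimes\St_r,\qquad\lambda_r=(p^r-1)\rho+\varepsilon_n,
\]
so that $X_r=X_1\otimes\St_{r-1}^{[1]}$ for $r\geq1$. Let $l_r$ be the Loewy length
of $X_r$ over $G_rT$, or equivalently over $G_r$. Thus $l_0=1$. By the graph
automorphism, $V^*\otimes\St_r$ also has Loewy length $l_r$.

\para{6.1}
The first lemma is well known; cf.\ \cite{CR}. We give a direct proof.

\begin{st}{Lemma}
For $r\geq1$, $X_r$ is the projective cover and the injective hull over $G_rT$ of
$L(\lambda_r)$. There is $x\in\End_G(X_1)$ such that
$\End_{G_rT}(X_r)=\Bbbk[x]/(x^n)$ for every $r\geq1$, where $x$ acts as
$x\otimes1$.
\end{st}

\pf
The module $X_r$ is injective over $G_rT$. It has a good filtration with sections
$\nabla((p^r-1)\rho+\varepsilon_i)$, and $\nabla(\lambda_r)$ is at the bottom. So the
injective hull of $L(\lambda_r)$ is a summand. As $\lambda_r$ is $p^r$-restricted,
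the character of this hull is $W$-invariant \cite[II.11.7]{J}. It is $\ch\St_r$
times a sum of some of the $e(\varepsilon_i)$, hence of all of them, and the hull
is $X_r$. By reciprocity $[X_r:L(\lambda_r)]=n$ over $G_rT$. So $\End_{G_rT}(X_r)$
is local of dimension $n$.

Extend $\St_1$ to $GL_n$, and let $c=\sum_{i,j}e_{ij}\otimes e_{ji}$ act on $X_1$.
This operator commutes with $G$. The module $\St_1$ is free over the restricted
enveloping algebra of the strictly lower triangular matrices, on a highest weight
vector $v^+$. The $v_1$-component of $c^k(v_n\otimes v^+)$ has PBW degree at most
$k$. For $k=n-1$ its symbol is $e_{21}e_{32}\cdots e_{n,n-1}\neq0$. So $c^{n-1}$ is
not a linear combination of lower powers of $c$. Take for $x$ the difference of
$c$ and its unique eigenvalue.

\para{6.2}
Put $\lambda=\lambda_1$ and $\lambda'=(p-1)\rho+\varepsilon_{n-1}$. Then
$\lambda'-\lambda$ is the last simple root $\alpha$, and
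$\langle\lambda',\alpha^\vee\rangle=p$. By Steinberg's tensor product theorem
$L(\lambda')=L(\kappa)\otimes(V^*)^{[1]}$ with $\kappa$ restricted.

\begin{st}{Lemma}
$L(\lambda')$ is a composition factor of the $G$-module $Y=x^{n-2}X_1$.
\end{st}

\pf
Let $X'\leq X_1$ be the term of the good filtration with sections $\nabla(\lambda)$
and $\nabla(\lambda')$. Restriction to the $SL_2$ of $\alpha$ shows that
$L(\lambda)$ occurs in $\nabla(\lambda')$. So $\Hom_{G_1T}(X_1,X')$ has dimension at
least $2$. It is an ideal of $\Bbbk[x]/(x^n)$, and hence contains $x^{n-2}$. Thus
$Y\leq X'$, and the only possible weight of $Y$ above $\lambda$ is $\lambda'$.

The maps $x^{n-2}$ and $x^{n-1}$ show that $L(\lambda)$ occurs at least twice in $Y$
over $G_1T$, so $\dim Y_\lambda\geq2$. If $\lambda'$ were not a weight of $Y$, then
$Y_\lambda$ would consist of highest weight vectors. This contradicts
$\dim\Hom_G(\Delta(\lambda),X_1)=(X_1:\nabla(\lambda))=1$. So $\lambda'$ is the highest
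weight of $Y$.

\para{6.3}
{\bf Theorem:}
{\it For $r\geq1$ one has $l_r\geq(n-1)(l_{r-1}+1)+1$. Hence}
\[
l_r\geq1+2\sum_{i=1}^r(n-1)^i.
\]

\pf
All modules are regarded over $G_rT$. Put
$Y_r=x^{n-2}X_r=Y\otimes\St_{r-1}^{[1]}$. Being both a quotient and a submodule of
$X_r$, it has head and socle $L(\lambda_r)$, and its socle is $x^{n-1}X_r$. They are
obtained from the head and the socle $L(\lambda)$ of $Y$ by tensoring with
$\St_{r-1}^{[1]}$. By (6.2), therefore, $\rad Y_r/\soc Y_r$ has the subquotient
\[
L(\lambda')\otimes\St_{r-1}^{[1]}=L(\kappa)\otimes(V^*\otimes\St_{r-1})^{[1]}.
\]
The submodules of the latter correspond to the $G_{r-1}T$-submodules of
$V^*\otimes\St_{r-1}$, so its Loewy length is $l_{r-1}$. With $k=l_{r-1}+1$ we get
$\ell\ell(Y_r)\geq k+1$, that is, $x^{n-1}X_r\leq\rad^kY_r$.

Now $x^{n-2}$ maps $\rad^kX_r$ onto $\rad^kY_r$. As $X_r$ is projective, there is an
endomorphism $x'$ of $X_r$ with image in $\rad^kX_r$ such that
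$x^{n-2}x'=x^{n-1}$. By (6.1), $x'$ is a unit multiple of $x$, so
$(x')^{n-1}\neq0$. The image of $(x')^{n-1}$ lies in $\rad^{k(n-1)}X_r$, and so
$l_r\geq k(n-1)+1$.

\para{6.4}
{\bf Corollary:}
{\it Let $H$ be a split, simple, simply connected group over $\bbF_p$ with Coxeter
number $h$, whose Dynkin diagram has a subdiagram of type $A_{n-1}$, $n\geq3$.

(i) The Frobenius kernel $H_r$ has a module of Loewy length at least $l_r$.

(ii) If $p^{f-r}\geq h$, the group algebra of $H(\bbF_{p^f})$ over $\Bbbk$ has Loewy
length at least $l_r$.}

\medskip\pf
Let $I$ be the subdiagram, $\omega$ the fundamental weight of $H$ for its first
node, and $\tau$ the sum of the fundamental weights for all its nodes, multiplied
by $p^r-1$. Put $X=L(\omega)\otimes L(\tau)$. Taking the sum of the weight spaces in
$\omega+\tau+\bbZ I$ is an exact functor. It sends $X$ to $X_r$, and each
composition factor of $X$ over $H_rT$ to a simple module or to zero. So $X$ has
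Loewy length at least $l_r$ over $H_r$. The same holds over $H$, because simple
$H$-modules are semisimple over $H_r$.

All weights of $X$ have seminorm at most $p^r(h-1)<p^f$. Each root subgroup
therefore acts on $X$ by a polynomial in its parameter of degree less than $p^f$.
Such a polynomial takes all its values in the linear span of its values on
$\bbF_{p^f}$. As the root subgroups generate $H$, the module $X$ has the same
submodules over $H$ and over $H(\bbF_{p^f})$.

\para{6.5}
{\bf Remark:}
For $p\geq3$ the group algebra of $GL_3(\bbF_{p^f})$, like that of
$SL_3(\bbF_{p^f})$, has Loewy length at least $2^{f+1}-3$. For $f\geq4$ this
exceeds the generic value $6f+1$ of (3.4), however large $p$ is. So the hypothesis
of depth cannot be removed there.

The module $X_r$ is filtered by $n$ Weyl modules, and also by $n$ Verma modules for
$G_rT$. One of each kind must have Loewy length at least $l_r/n$. Thus the
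uniform bounds of \cite{AnK} and \cite{AbK} for the first Frobenius kernel have no
analogue linear in $r$ for the higher ones. The Loewy length of $H_r$ is at most
$p^{r\dim H}$, so its growth is exactly exponential. We have not determined the
rate.

\end{document}
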